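\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\M}{{\overline M}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Discussion}[Theorem]{Notation and Discussion}
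\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Sally modules and almost minimal $j$-multiplicity]
{Sally modules and depth for ideals of almost minimal $j$-multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification}. Primary 13A30; Secondary 13H15, 13C14, 13C15, 13C40.}

\begin{abstract}
Polini and Xie studied the depth of $\gr_I(M)$ for ideals of minimal or almost minimal $j$-multiplicity on a $d$-dimensional Cohen-Macaulay module $M$, assuming $G_d$, $AN^-_{d-2}$ and a depth condition on $M/IM$. We remove the depth condition and replace the other two by strictly weaker conditions on a general reduction $J$. Minimal $j$-multiplicity still makes $\gr_I(M)$ Cohen-Macaulay. For almost minimal $j$-multiplicity, set $c=\lambda(I^2M/JIM)$. Then either $c=1$ and the depth is at least $d-1$, or the depth is exactly $d-c$. Every $c$ between $1$ and $d$ occurs. These results follow from a structure theorem for the Sally module, which we prove for ideals of any analytic spread.
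\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the depth of the associated graded module $\gr_I(M)$ when the $j$-multiplicity of $I$ on $M$ exceeds its lower bound by at most one. Here $M$ is a Cohen-Macaulay module of dimension $d$ over a Noetherian local ring $(R,\m)$ with infinite residue field.

Sally proved that a Cohen-Macaulay local ring of minimal multiplicity has a Cohen-Macaulay tangent cone \cite{S1}. She conjectured that the tangent cone has depth at least $d-1$ when the multiplicity is one larger \cite{S2}. Rossi and Valla \cite{RV1} and Wang \cite{W} proved the conjecture. Their theorem was extended to $\m$-primary ideals with $\lambda(I^2/JI)=1$, where $J$ is a minimal reduction, and then to modules; see \cite{CPV,E,H,R,RV2}.

Polini and Xie \cite{PX} carried these results to ideals of arbitrary height and analytic spread $d$, using the $j$-multiplicity of Achilles and Manaresi \cite{AM}. They assume that $I$ satisfies $G_d$ and the Artin-Nagata property $AN^-_{d-2}$ on $M$, and that
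\begin{equation}\label{PXdepth}
\depth M/IM\geq \min\{\dim M/IM,\,1\}.
\end{equation}
Their main theorems state that $\gr_I(M)$ is then Cohen-Macaulay if the $j$-multiplicity is minimal, and has depth at least $d-1$ if it is almost minimal \cite[Theorems 3.9 and 4.8]{PX}. Mantero and Xie extended this work to $j$-stretched ideals \cite{MX}, and Monta\~no obtained analogues for fiber cones \cite{Mo}. The versions of Sally's conjecture in those papers also use the two residual conditions together with depth conditions.

We drop (\ref{PXdepth}) altogether. In place of $G_d$ and $AN^-_{d-2}$ we only ask that an ideal $J$ generated by $d$ general elements of $I$ satisfy
\begin{equation}\label{hyp}
\lambda(IM/JM)<\infty \qquad\text{and}\qquad \gr_J(M) \text{ is Cohen-Macaulay.}
\end{equation}
The two residual conditions imply (\ref{hyp}), whereas (\ref{hyp}) implies neither of them. Under (\ref{hyp}), minimal $j$-multiplicity makes $\gr_I(M)$ Cohen-Macaulay (Corollary \ref{minimalj}). For almost minimal $j$-multiplicity, put $c=\lambda(I^2M/JIM)$. Our main result, Theorem \ref{MAIN}, says that $1\leq c\leq d$ and
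\[
\depth\gr_I(M)\geq d-1 \ \text{ if } c=1,\qquad\quad \depth\gr_I(M)=d-c \ \text{ if } c\geq 2 .
\]
It also determines the Sally module up to isomorphism. One has $c=1$ if $\depth M/IM>0$, and also if $M=R$ and $I$ is integrally closed. In general every value of $c$ occurs, even for ideals satisfying $G_d$ and $AN^-_{d-2}$.

The second alternative already occurs for $\m$-primary ideals, although (\ref{PXdepth}) holds for them. In that case the proof in \cite{PX} refers to \cite{RV2}, where the hypothesis is $c=1$. Almost minimal $j$-multiplicity is a weaker condition, and Example \ref{quartic} shows that \cite[Theorem 4.8]{PX} needs the hypothesis $c=1$ when $\dim M/IM=0$. For $M=R$ and $I$ an $\m$-primary ideal, the second alternative leads to the Sally modules of rank one, whose structure and depth formula are due to Goto, Nishida and Ozeki \cite{GNO}. Our theorem thus treats their ideals and those of Sally's conjecture together, and it does so in every height.

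The analytic spread $\ell$ need not be $d$. We define a defect $\delta$ for every $\ell$; for $\ell=d$ it is the excess of the $j$-multiplicity over its lower bound. Assume $G_\ell$, $AN^-_{\ell-2}$ and $\depth M/IM\geq d-\ell$. If $\delta=0$, then $\gr_I(M)$ is Cohen-Macaulay. If $\delta=1$, we compute the Sally module and show that $\depth\gr_I(M)\geq d-1$ exactly when $I^2M/JIM$ is cyclic. If in addition $\depth M/IM>d-\ell$, then
\[
\min\{\depth\gr_I(M),\,d-1\}=\min\{\ell+\inf_{n\geq1}\depth M/I^nM,\ d-1\}.
\]

Our main tools are the Sally module of Vasconcelos \cite{V} and its filtration studied by Vaz Pinto \cite{VP}. We do not use Ratliff-Rush filtrations or a reduction to dimension two. Instead we show that the Sally module is a module over a regular ring, and we examine it at the primes of height at most one of that ring.

Section 2 introduces the defect and reads it off the Sally module. Section 3 deals with the hypotheses and with defect zero. Section 4 contains the structure theorem, its consequences, and examples. Some hypothesis on $J$ is unavoidable, because for $I=J$ the defect is zero and $\gr_I(M)=\gr_J(M)$. When $c=1$ we do not decide between the depths $d-1$ and $d$.

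\section{Minimal $j$-multiplicity and the Sally module}

In this section we set up the notation and express the defect as a multiplicity.

Throughout, $(R,\m)$ is a Noetherian local ring with infinite residue field $k$, $M$ is a Cohen-Macaulay $R$-module of dimension $d\geq 1$, and $I\subseteq\m$ is an ideal. We fix a reduction $J=(x_1,\ldots,x_\ell)\subseteq I$ of $I$ on $M$ with $1\leq \ell\leq d$. Its reduction number $r_J(I,M)$ is the least $r$ with $I^{r+1}M=JI^rM$. We write $\ell(I,M)$ for the analytic spread and $\lambda$ for length. The zero module has infinite depth.

Let $P=R[X_1,\ldots,X_\ell]$ act on $M[t]$, with $X_i$ acting as $x_it$. The depth of a finite graded $P$-module is taken at $\fM=\m P+P_+$. The module $T=\gr_I(M)$ is finite over $P$, and its depth over $P$ is its depth over $\gr_I(R)$. Set $F_n=M$ for $n\leq 0$ and $F_n=J^{n-1}IM$ for $n\geq 1$. We shall use the finite graded $P$-modules
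\[
G=\bigoplus_{n\geq0}F_n/F_{n+1},\qquad
E=\bigoplus_{n\geq0}J^nIMt^n\ \subseteq\ \cR=\bigoplus_{n\geq0}I^{n+1}Mt^n,\qquad S=\cR/E .
\]
The module $G$ has dimension $d$, and $S$ is the {\it Sally module}. Note that $S_0=0$ and $S_1=I^2M/JIM$. Let $U=PS_1\subseteq S$. Then $U=W/E_+$, where $W=\bigoplus_{n\geq1}J^{n-1}I^2Mt^n$.

We call the generators $x_1,\ldots,x_\ell$ of $J$ {\it admissible} if $X_1,\ldots,X_{\ell-1}$ is filter-regular on $U$ and on $W/JW$. This means that, on each of these modules modulo $X_1,\ldots,X_{i-1}$, multiplication by $X_i$ is injective in large degrees. A basis of $P_1$ with this property can be chosen one element at a time, each time avoiding finitely many proper subspaces of $P_1/\m P_1$. Hence the changes of generators that give admissible ones have Zariski dense image in ${\rm GL}_\ell(k)$.

For a finite $R$-module $N$ with $\dim N\leq d-\ell$ put
\[
e(N)=\sum_{\dim R/\p=d-\ell}\lambda(N_\p)\,e(R/\p),
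\]
where $e(R/\p)$ is the multiplicity of the local ring $R/\p$. For $\ell=d$ this is $\lambda(N)$.

\begin{Lemma}\label{defect}
Assume that $\dim I^2M/JIM\leq d-\ell$ and that $x_1,\ldots,x_\ell$ are admissible. Set $\M=M/((x_1,\ldots,x_{\ell-1})M:_MI^\infty)$. Then
\[
e(I^2\M/x_\ell I\M)=\sum_{\dim R/\p=d-\ell}\lambda(U_{\p P})\,e(R/\p).
\]
\end{Lemma}

\begin{proof}
Write $x=x_\ell$, and let $X'$ denote the sequence $X_1,\ldots,X_{\ell-1}$. Dehomogenization $Z\mapsto Z/(X_\ell-1)Z$ is an exact functor on graded modules: it is the direct limit of the components under multiplication by $X_\ell$. The dehomogenization of $W$ is
\[
\Omega=\bigcup_{n\geq 1}x^{-n}J^{n-1}I^2M\subseteq M_x ,
\]
and that of $W/JW$ is $\Omega/x\Omega$. So $x,X'$ is a weakly regular sequence on $\Omega$. It can be permuted locally at any prime containing it, and therefore $x$ is regular on $\Omega/X'\Omega$.

It follows that $\Omega/X'\Omega$ embeds in its localization at $x$, which is $\M_x$. Moreover $\M\subseteq\M_x$, since $J$ is a reduction of $I$ on $M$. The image of $\Omega$ in $\M_x$ is $x^{-1}I^2\M$, and the image of the dehomogenization of $E_+$ is $I\M$. Thus the dehomogenization of $U/X'U$ is isomorphic to $I^2\M/xI\M$. As $U/X'U$ is finite over $R[X_\ell]$, the element $X_\ell$ acts bijectively on it in large degrees. Hence
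\[
[U/X'U]_n\cong I^2\M/xI\M\qquad\text{for } n\gg0 .
\]

Let $\dim R/\p=d-\ell$. The function $n\mapsto\lambda((U_n)_\p)$ is eventually a polynomial of degree at most $\ell-1$, in which $n^{\ell-1}/(\ell-1)!$ has coefficient $\lambda(U_{\p P})$. By filter-regularity, its $(\ell-1)$-st difference is $\lambda(([U/X'U]_n)_\p)$ for $n\gg0$. The formula follows.
\end{proof}

\begin{Definition}
The number in Lemma \ref{defect}, which is the same for all admissible generators, is the {\it defect} $\delta=\delta_J(I,M)$.
\end{Definition}

\begin{Remark}\label{jmult}
Suppose that $\ell=\ell(I,M)=d$, that $J$ is generated by $d$ general elements of $I$, and that $\lambda(I^2M/JIM)<\infty$. By the density noted above, $J$ has admissible generators that are again general in $I$. For general elements, \cite[Proposition 2.1 and its proof]{PX} gives
\[
j(I,M)=\lambda(I\M/I^2\M)+\lambda(I^2\M/x_dI\M).
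\]
So $\delta=j(I,M)-\lambda(I\M/I^2\M)$. In the terminology of \cite{PX}, the ideal $I$ has {\it minimal $j$-multiplicity} on $M$ exactly when $\delta=0$, and {\it almost minimal $j$-multiplicity} exactly when $\delta=1$.
\end{Remark}

\section{Cohen-Macaulayness of the associated graded module}

All our results will be deduced from the single condition
\begin{equation}\tag{$*$}
G \text{ is Cohen-Macaulay}\qquad\text{and}\qquad \dim I^2M/JIM\leq d-\ell .
\end{equation}
We first give two criteria for $(*)$, and then settle the case $\delta=0$. The next lemma is what allows us to do without Artin-Nagata properties.

\begin{Lemma}\label{poly}
Let $Z$ be a finite graded $P$-module that is Cohen-Macaulay of dimension $d$ and vanishes in negative degrees.
\begin{itemize}
\item[(a)] $\depth Z_n\geq d-\ell$ for every $n$.
\item[(b)] Let $V\subseteq Z_0$ be an $R$-submodule with $\dim V\leq d-\ell\leq\depth Z_0/V$. Then the natural map $\varphi:V[X]=V\otimes_RP\to Z$ is injective, and both $V[X]$ and ${\rm coker}\,\varphi$ have depth at least $d$.
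\end{itemize}
\end{Lemma}

\begin{proof}
Part (a) holds because the grade of $\m P$ on $Z$ is $d-\dim Z/\m Z\geq d-\ell$.

For (b) we may assume that $V\neq0$. By (a) and the depth lemma, $V$ is Cohen-Macaulay of dimension $d-\ell$. So $V[X]$ is Cohen-Macaulay of dimension $d$. Let $y=y_1,\ldots,y_n$ generate $\m$ and put $q=n+\ell-d$. The Koszul homology $H_q(y,X;V[X])$ is $H_q(y;V)$, placed in degree zero. The degree zero part of $H_q(y,X;Z)$ is $H_q(y;Z_0)$. Since $\depth Z_0/V\geq d-\ell$, we have $H_{q+1}(y;Z_0/V)=0$. Hence $H_q(y,X;\varphi)$ is injective.

Localize at $\fM$ and choose $f_1,\ldots,f_d$ regular on both $V[X]$ and $Z$. For these two modules, $H_q(y,X;-)$ is naturally isomorphic to the socle of the reduction modulo $(f_1,\ldots,f_d)$ \cite[1.6.16]{BH}. Thus $\varphi$ modulo $(f_1,\ldots,f_d)$ is injective on socles, and so it is injective.

Suppose that $\varphi$ is injective modulo $(f_1,\ldots,f_i)$, and let $\varphi'$ be its reduction modulo $(f_1,\ldots,f_{i-1})$. Then $\ker\varphi'=f_i\ker\varphi'$, so $\varphi'$ is injective. By the snake lemma $f_i$ is regular on its cokernel. Descending induction on $i$ completes the proof.
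\end{proof}

\begin{Proposition}\label{critJ}
If $\gr_J(M)$ is Cohen-Macaulay and $\dim IM/JM\leq d-\ell\leq\depth M/IM$, then $(*)$ holds. For $\ell=d$ these assumptions are exactly $(\ref{hyp})$.
\end{Proposition}

\begin{proof}
The support of $I^2M/JIM$ lies in that of $V=IM/JM$. Apply Lemma \ref{poly} to $V\subseteq M/JM$ and $Z=\gr_J(M)$. It shows that $V[X]\cong\bigoplus_n F_{n+1}/J^{n+1}M$, and that this module and $C=\bigoplus_n J^nM/F_{n+1}$ have depth at least $d$. The exact sequence $0\to C\to G\to V[X](-1)\to0$ now gives $\depth G\geq d$.
\end{proof}

We recall the residual conditions from \cite{PX,U}. Heights are computed in $R/{\rm Ann}\,M$. The ideal $I$ satisfies $G_\ell$ on $M$ if, for each prime $\p\supseteq I$ of height $i<\ell$, one has $IM_\p=(y_1,\ldots,y_i)M_\p$ for some $y_1,\ldots,y_i\in I$. Elements $y_1,\ldots,y_i\in I$ define a {\it geometric $i$-residual intersection} if $IM_\p=(y_1,\ldots,y_i)M_\p$ for all primes of height less than $i$ and all primes of height $i$ that contain $I$. The property $AN^-_{\ell-2}$ says that $M/((y_1,\ldots,y_i)M:_MI)$ is Cohen-Macaulay for all such elements with $i\leq\ell-2$.

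The first two steps of the next proof follow \cite[1.7]{U} and \cite[Lemma 3.2 and Theorem 3.8]{PX}.

\begin{Proposition}\label{critAN}
Let $\ell=\ell(I,M)$ and let $x_1,\ldots,x_\ell$ be general in $I$. Assume that $I$ satisfies $G_\ell$ and $AN^-_{\ell-2}$ on $M$ and that $\depth M/IM\geq d-\ell$. Then $(*)$ holds. If $\ell=d$, then $(\ref{hyp})$ holds as well.
\end{Proposition}

\begin{proof}
We may assume that $M$ is faithful. Then $\hgt\p+\dim R/\p=d$ for all primes $\p$. Put $J_i=(x_1,\ldots,x_i)$. By \cite[Lemma 3.1]{PX},
\begin{equation}\label{geom}
IM_\p=J_iM_\p\quad\text{if }\hgt\p<i\leq\ell,\ \text{ or if }\hgt\p\leq i<\ell\text{ and }\p\supseteq I .
\end{equation}
In particular $\dim IM/JM\leq d-\ell$, which gives the second half of $(*)$.

\smallskip
{\it Step 1.} Set $H_i=J_iM:_MI^\infty$ and $M_i=M/H_i$. We show by induction on $i$ that, for $0\leq i<\ell$,
\begin{equation}\label{resid}
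x_{i+1}\text{ is regular on }M_i\qquad\text{and}\qquad H_i\cap IM=J_iM,
\end{equation}
and that $M_i$ is Cohen-Macaulay of dimension $d-i$ if $i\leq\ell-2$.

Let $M'=M$ if $i=0$, and $M'=M_{i-1}/x_iM_{i-1}$ otherwise. This module is Cohen-Macaulay of dimension $d-i$, and $M_i=M'/\Gamma_I(M')$. An associated prime $\p$ of $M_i$ therefore has height $i$, contains $J_i$, and does not contain $I$. By (\ref{geom}) it does not contain $J_{i+1}$, so $x_{i+1}\notin\p$.

An associated prime of the image of $H_i\cap IM$ in $M'$ has height $i$ and contains $I$. By (\ref{geom}) the image vanishes at such a prime, so the image is zero. For $i=0$ this is the second claim in (\ref{resid}). For $i>0$ it gives $H_i\cap IM\subseteq (H_{i-1}\cap IM)+x_iM=J_iM$.

Consequently $H_i=J_iM:_MI=J_iM:_Mx_{i+1}$. Also $M_i\neq0$, since otherwise $IM=J_iM$ and $\ell(I,M)\leq i$. The assertion for $i\leq \ell-2$ now follows from $AN^-_{\ell-2}$. We record that $J_{i+1}M/J_iM\cong M_i$.

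\smallskip
{\it Step 2.} Let $N=IM$; if $\ell=d$, we also allow $N=JM$. We claim that
\begin{equation}\label{VV}
J_iM\cap J^nN=J_iJ^{n-1}N\qquad(0\leq i\leq\ell,\ n\geq1).
\end{equation}
We use induction on $n$ and descending induction on $i$, the case $i=\ell$ being clear. An element of the left side lies in $J_{i+1}J^{n-1}N$. So it has the form $v+x_{i+1}u$ with $v\in J_iJ^{n-1}N$ and $u\in J^{n-1}N$. Then $x_{i+1}u\in J_iM$, and (\ref{resid}) gives $u\in J_iM\cap J^{n-1}N$. If $n=1$, then $x_{i+1}u\in J_iN$. If $n\geq2$, then $u\in J_iJ^{n-2}N$ by induction. This proves (\ref{VV}).

\smallskip
{\it Step 3.} Put $N_i=N/J_iM$ and $E[i]=\bigoplus_{n\geq0}J^nN_i$. We show that $\depth E[i]\geq d-i+1$ for $0\leq i<\ell$.

First, $\depth N_{\ell-1}\geq d-\ell+1$. If $\ell=d$, this holds because $x_d$ is regular on $N_{d-1}$. If $N=IM$, then $\depth N\geq d-\ell+1$, while $J_{\ell-1}M$ has a filtration with factors $M_0,\ldots,M_{\ell-2}$ and so has depth at least $d-\ell+2$. Since $E[\ell-1]\cong N_{\ell-1}[X_\ell]$, the claim holds for $i=\ell-1$.

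For $i\leq\ell-2$, the element $X_{i+1}$ is regular on $E[i]$ by (\ref{resid}). By (\ref{VV}) there is an exact sequence
\[
0\longrightarrow J_{i+1}M/J_iM\longrightarrow E[i]/X_{i+1}E[i]\longrightarrow E[i+1]\longrightarrow0
\]
whose first term is placed in degree zero. Both outer terms have depth at least $d-i$, so the claim follows by descending induction.

Thus $\depth E[0]\geq d+1$. The Rees module of the filtration $M\supseteq N\supseteq JN\supseteq\cdots$ is an extension of $M$ by $E[0](-1)$, so it has depth at least $d$. The associated graded module is the quotient of this Rees module by a copy of $E[0]$, and so it too has depth at least $d$. That module is $G$ when $N=IM$, and it is $\gr_J(M)$ when $N=JM$.
\end{proof}

Condition $(*)$ is used through the module $L=M[t]/E=\bigoplus_{n\geq0}M/F_{n+1}$, which contains $S$. For $\m$-primary ideals, Kumashiro uses a similar embedding in \cite[Proposition 2.6]{K}.

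\begin{Lemma}\label{ambient}
Assume $(*)$.
\begin{itemize}
\item[(a)] $\depth M/F_n\geq d-\ell$ for every $n$.
\item[(b)] $S$ lies in a finite graded submodule $L'\subseteq L$ that is Cohen-Macaulay of dimension $d$.
\item[(c)] Every associated prime of $U$ has the form $\p P$ with $\dim R/\p=d-\ell$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (a) follows from Lemma \ref{poly}(a) applied to $G$. The submodules $L^j=\bigoplus_{n\geq0}F_{n+1-j}/F_{n+1}$ exhaust $L$ and satisfy $L^0=0$ and $L^{j+1}/L^j\cong G(-j)$. This gives (b). If $\q\in\Ass U$, then $\dim P/\q=d$ by (b). The prime $\p=\q\cap R$ lies in the support of $S_1$, so $\dim P/\p P\leq d$. Hence $\q=\p P$ and $\dim R/\p=d-\ell$.
\end{proof}

\begin{Theorem}\label{zero}
If $(*)$ holds and $\delta=0$, then $I^2M=JIM$ and $\gr_I(M)$ is Cohen-Macaulay.
\end{Theorem}

\begin{proof}
By Lemmas \ref{defect} and \ref{ambient}(c), $U=0$. Hence $I^2M=JIM$ and $T=G$.
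\end{proof}

Under residual conditions, the passage from reduction number one to Cohen-Macaulayness is known; see \cite{JU} and \cite[Theorem 3.8]{PX}. The point of the next statement is that it needs neither those conditions nor (\ref{PXdepth}).

\begin{Corollary}\label{minimalj}
Let $\ell(I,M)=d$ and let $J$ be generated by $d$ general elements of $I$. Assume $(\ref{hyp})$, which holds if $I$ satisfies $G_d$ and $AN^-_{d-2}$ on $M$. If $I$ has minimal $j$-multiplicity on $M$, then $I^2M=JIM$ and $\gr_I(M)$ is Cohen-Macaulay.
\end{Corollary}

\begin{proof}
Combine Remark \ref{jmult}, Propositions \ref{critJ} and \ref{critAN}, and Theorem \ref{zero}.
\end{proof}

\section{Almost minimal $j$-multiplicity}

We now determine the Sally module when the defect is one.

\begin{Discussion}\label{setting}
Assume $(*)$ and $\delta=1$. By Lemmas \ref{defect} and \ref{ambient}(c), the module $U$ has a single associated prime $\eta=\p P$. Moreover $\lambda(U_\eta)=1$, and $A=R/\p$ has dimension $d-\ell$ and multiplicity one. Thus $U$ is a torsion-free module of rank one over
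\[
B=P/\eta=A[X_1,\ldots,X_\ell].
\]
We have $I\subseteq\p$, since a power of $I$ kills $S_1$.

The ring $A$ embeds in $S_1\subseteq M/F_2$, and $\depth M/F_2\geq d-\ell$. So every associated prime of $\widehat A$ has dimension $d-\ell$ \cite[1.2.13]{BH}. An unmixed local ring of multiplicity one is regular \cite[40.6]{N}. Hence $A$ is regular, and $B$ is a regular factorial domain of dimension $d$. Let $K$ be its field of fractions.

Write $I=(a_1,\ldots,a_h)$, and let $\cP=P[Y_1,\ldots,Y_h]$ act on $M[t]$, with $Y_j$ acting as $a_jt$. Then $\cR=\cP E$. The submodule $E$ is in general not stable under $\cP$. Let $\cP_{\leq n}$ be the set of polynomials of degree at most $n$ in the $Y_j$, and put
\[
E^{(n)}=\cP_{\leq n}E,\qquad S^{(n)}=E^{(n)}/E .
\]
Then $S^{(1)}=U$, and $S^{(n)}=S$ for $n\gg0$. From $\p E^{(1)}\subseteq E$ we get $\p E^{(n+1)}\subseteq E^{(n)}$, so a power of $\p$ kills $S$. Lemma \ref{ambient}(b) now shows that $\Ass S=\{\eta\}$. In particular $S\subseteq S_\eta$. We set $s=\lambda(S_\eta)$.
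\end{Discussion}

The first lemma produces a generator for the reflexive hull of $U$.

\begin{Lemma}\label{hull}
In the setting of \ref{setting}, there are $\varepsilon\in\{0,1\}$, an element $w\in Mt^\varepsilon$, and an ideal $\fa\subseteq B$ with the following properties.
\begin{itemize}
\item[(a)] $\fa$ is generated by forms of degree $1-\varepsilon$, and either $\fa=B$ or $\hgt\fa\geq2$.
\item[(b)] The class $[w]\in L$ has annihilator $\eta$ in $P$, and $U=\fa[w]$.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $B$ is a graded factorial domain, $U\cong\fa(-\varepsilon)$ for an integer $\varepsilon$ and a homogeneous ideal $\fa$ whose elements have no common factor. As $U$ is generated in degree one, $\fa$ is generated in degree $1-\varepsilon$, and so $\varepsilon\leq1$.

Take $L'$ as in Lemma \ref{ambient}(b). We have $\dim B/\fa\leq d-2$ or $\fa=B$, while $\depth L'=d$. Hence ${\rm Ext}^1_P(B/\fa,L')=0$ by \cite[Theorem 17.1]{Ma}. The embedding $\fa(-\varepsilon)\to L'$ therefore extends to a graded map $B(-\varepsilon)\to L'$. This map is injective, because its kernel is an ideal of $B$ meeting $\fa$ in zero. Since $L$ vanishes in negative degrees, $\varepsilon\geq0$. Let $w$ be a homogeneous lift of the image of $1$.
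\end{proof}

Next we study the conductor of $\cR$ into $E$. Put $\Lambda=\cP/(E:_{\cP}\cR)$, and let $\Lambda_{\leq n}$ be the image of $\cP_{\leq n}$ in $\Lambda$.

\begin{Lemma}\label{conductor}
In the setting of \ref{setting}, the following hold.
\begin{itemize}
\item[(a)] $\p S=0$. Thus $S$ is a torsion-free $B$-module of rank $s$.
\item[(b)] $\Lambda$ is a graded module-finite extension of $B$, and it is torsion-free over $B$.
\item[(c)] If $s\geq2$, then $\Lambda_{\leq1}$ has rank two over $B$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $V_n=E^{(n)}_\eta$. Since $\lambda(V_1/V_0)=1$, there are $b\in V_0$ and $Y\in\{Y_1,\ldots,Y_h\}$ with $V_1=V_0+P_\eta Yb$. We claim that $V_n=V_{n-1}+P_\eta Y^nb$ for all $n\geq1$. Indeed, $V_{n+1}=\cP_{\leq1}V_n$, and
\[
Y_jY^nb\in Y^nV_1\subseteq V_n+P_\eta Y^{n+1}b ,
\]
so the claim follows by induction. Hence $Y$ maps $V_n/V_{n-1}$ onto $V_{n+1}/V_n$. It follows that $V_s=\cR_\eta$ and that $Y^{n-1}$ induces an isomorphism $V_1/V_0\to V_n/V_{n-1}$ for $1\leq n\leq s$.

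Consider the ring $\cO=\{D\in\cP_\eta\mid DV_0\subseteq V_0\}$, which contains $P_\eta$. Each $D\in\cO$ preserves every $V_n$ and commutes with $Y$. So it acts on all the one-dimensional $K$-spaces $V_n/V_{n-1}$, $1\leq n\leq s$, by one and the same scalar $\chi(D)$. Let $\ff=\ker\chi$. Then $\cO=P_\eta+\ff$ and $\ff\cap P_\eta=\eta P_\eta$.

We show that $\ff$ is an ideal of $\cP_\eta$. Let $D\in\ff$. Then $DY_jV_0\subseteq DV_1\subseteq V_0$, so $DY_j\in\cO$. Also $DY_jV_s\subseteq DV_s\subseteq V_{s-1}$, so $\chi(DY_j)=0$. Thus $DY_j\in\ff$, as required.

It follows that $\ff V_s=\ff\,\cP V_0\subseteq V_0$, and therefore $\ff=V_0:_{\cP_\eta}V_s$. Since $\p\subseteq\ff$ and $S\subseteq S_\eta$, part (a) follows. The inclusion $S\subseteq S_\eta$ also shows that $E:_\cP\cR$ is the contraction of $\ff$. So $B\subseteq\Lambda\subseteq\Lambda_\eta=\cP_\eta/\ff$. The ring $\Lambda$ is a quotient of the image of $\cP$ in ${\rm End}_P(\cR)$, so it is finite over $P$. This proves (b).

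Let $s\geq2$. As $Y$ induces an isomorphism $V_1/V_0\to V_2/V_1$ of simple modules, there is $\kappa_j\in P_\eta$ such that $D=Y_j-\kappa_jY$ maps $V_1$ into $V_1$. Then $DV_0\subseteq V_1$ and $YDV_0=DYV_0\subseteq V_1$. The same isomorphism now forces $DV_0\subseteq V_0$. Hence $D\in P_\eta+\ff$, and so $Y_j\in K+KY$ in $\Lambda_\eta$. Finally, $Y\notin\cO$ shows that $1$ and $Y$ are linearly independent over $K$.
\end{proof}

The third lemma controls $S$ in codimension one.

\begin{Lemma}\label{codimone}
In the setting of \ref{setting}, $S_\q=S^{(s)}_\q$ for every prime $\q$ of height one in $B$.
\end{Lemma}

\begin{proof}
Regard $\q$ as a prime of $P$, and let $\pi\in P$ lift a uniformizer of the discrete valuation ring $B_\q$. Put $C_n=E^{(n)}_\q+\pi\cR_\q$. The $B_\q$-module $S_\q$ is free of rank $s$, so
\[
\lambda(\cR_\q/C_0)=\lambda(S_\q/\pi S_\q)=s .
\]
The ascending chain $C_0\subseteq C_1\subseteq\cdots$ has union $\cR_\q$. Since $C_{n+1}=\cP_{\leq1}C_n$, it is constant from its first repetition on. Hence $C_s=\cR_\q$, and Nakayama's lemma gives $E^{(s)}_\q=\cR_\q$.
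\end{proof}

\begin{Theorem}\label{structure}
Assume $(*)$ and $\delta=1$, and let $A$, $B$, $s$, $\fa$, $\varepsilon$ be as above. There is an ideal $\fc\subseteq A$, equal to $A$ or of height at least two, such that $\fa\subseteq\fc^2B$ and
\[
S\ \cong\ \bigoplus_{i=0}^{s-1}(\fc^i\fa)(-i-\varepsilon)
\]
as graded $P$-modules. Moreover $r_J(I,M)=s+1$. If $M$ is cyclic and $\varepsilon=0$, then $s=1$.
\end{Theorem}

\begin{proof}
For $D\in\Lambda_\eta$ and $v\in\cR_\eta$, the class $[Dv]\in S_\eta$ is well defined and is $K$-linear in $D$. This applies to $v=w$, since $U_\eta=K[w]$ is the line spanned by $[w]$. Let $\widetilde\fa$ be the preimage of $\fa$ in $P$. Then $E^{(1)}=E+\widetilde\fa w$. Multiplying repeatedly by $\cP_{\leq1}$ gives $E^{(n)}=E+\widetilde\fa\,\cP_{\leq n-1}w$. Thus, inside $S_\eta$,
\begin{equation}\label{Sn}
S^{(n)}=\fa\cdot[\Lambda_{\leq n-1}w]\qquad(n\geq1).
\end{equation}
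Below, $\q$ ranges over the primes of height one of $B$. We have $\fa_\q=B_\q$ and $\bigcap_\q B_\q=B$.

Suppose first that $s=1$. By (\ref{Sn}) and Lemma \ref{codimone}, $[\Lambda w]\subseteq S_\q=B_\q\cdot[w]$ for every $\q$. So $[\Lambda w]=B\cdot[w]$ and $S=U$. We take $\fc=A$.

Now let $s\geq2$. A regular ring is a direct summand of every module-finite extension ring \cite{An}. (For $\ell=d$ the ring $B$ contains a field, and this is already in \cite{Ho}.) So there is a $B$-linear retraction $\rho:\Lambda\to B$. Passing to its component of degree zero, we may assume that $\rho$ is graded.

The elements $Z_j=Y_j-\rho(Y_j)$ are homogeneous of degree one. They generate $\Lambda_{\leq1}\cap\ker\rho$, which is torsion-free of rank one by Lemma \ref{conductor}. Hence
\[
Z_j=\gamma_j\xi\qquad(1\leq j\leq h)
\]
for some $\xi\in(\Lambda_{\leq1})_\eta$ and forms $\gamma_j\in B$ of equal degree without a common factor.

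We claim that this degree is zero. For $v\in E$ write $[\xi v]=\mu(v)[w]$ with $\mu(v)\in K$. Then
\[
[Y_jv]=[Z_jv]=\gamma_j\mu(v)[w] .
\]
So $\gamma_j\mu(v)\in\fa$ for all $j$, and thus $\mu(v)\in B$. For $u\in M$ we have $a_ju\in E_0$ and $Y_i(a_ju)=Y_j(a_iu)$. This gives $\gamma_i\mu(a_ju)=\gamma_j\mu(a_iu)$. As the $\gamma_j$ have no common factor, there is $\nu(u)\in B$ with $\mu(a_ju)=\gamma_j\nu(u)$ for all $j$.

The classes $[Y_i(a_ju)]$ generate $U$ as $u$ runs through a set of generators of $M$. Therefore the products $\gamma_i\gamma_j\nu(u)$ generate $\fa$. Since $\fa$ contains a nonzero form of degree at most one, the $\gamma_j$ have degree zero, as claimed.

Put $\fc=(\gamma_1,\ldots,\gamma_h)\subseteq A$. This ideal is $A$ or has height at least two, and $\fa\subseteq\fc^2B$. If $M=Ru$, then $\fa=\nu(u)\fc^2B$. In that case $\nu(u)$ is a unit, and so $\varepsilon=1$.

We have $\Lambda_{\leq n}=\sum_{i\leq n}\fc^iB\xi^i$. With $v_i=[\xi^iw]$, formula (\ref{Sn}) becomes
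\[
S^{(n)}=\sum_{i<n}\fc^i\fa\,v_i .
\]
Since $S^{(s)}_\eta=S_\eta$, the elements $v_0,\ldots,v_{s-1}$ form a $K$-basis of $S_\eta$. By Lemma \ref{codimone}, every $v_j$ lies in $S_\q=\bigoplus_{i<s}B_\q v_i$ for every $\q$. Hence $v_j\in\bigoplus_{i<s}Bv_i$. For $j\geq s$ it follows that $\fc^j\fa\,v_j\subseteq\bigoplus_{i<s}\fc^i\fa\,v_i$. We conclude that
\[
S=\bigoplus_{i<s}\fc^i\fa\,v_i .
\]
If $g\in\fa$ is homogeneous, then $\gamma_{j_1}\cdots\gamma_{j_i}g\,v_i=g\,[Z_{j_1}\cdots Z_{j_i}w]$ is homogeneous of degree $\deg g+i+\varepsilon$. This gives the shifts.

In both cases the minimal generators of $S$ lie in exactly the degrees $1,\ldots,s$. As $[S/P_+S]_n=I^{n+1}M/JI^nM$ for $n\geq1$, we obtain $r_J(I,M)=s+1$.
\end{proof}

The depth of the associated graded module can now be computed.

\begin{Theorem}\label{depth}
Assume $(*)$ and $\delta=1$.
\begin{itemize}
\item[(a)] If $I^2M/JIM$ is cyclic, then $S\cong\bigoplus_{i=1}^sB(-i)$ and $\depth\gr_I(M)\geq d-1$.
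\item[(b)] Otherwise, $\depth\gr_I(M)=\min\{\depth B/\fc^i\fa\mid 0\leq i<s\}\leq d-2$.
\end{itemize}
\end{Theorem}

\begin{proof}
Since $I\subseteq\p$ kills $S$, we have $I^{n+1}M\subseteq F_n$ for all $n$. The natural map $G\to T$ therefore fits in an exact sequence
\[
0\longrightarrow S\longrightarrow G\longrightarrow T\longrightarrow S(-1)\longrightarrow0 .
\]
Put $\sigma=\depth S$. If $\sigma=d$, the depth lemma gives $\depth T\geq d-1$. If $\sigma<d$, then $\depth G/S=\sigma-1$, and hence $\depth T=\sigma-1$.

The module $I^2M/JIM$ is cyclic if and only if $\fa$ is principal, that is, if and only if $\fa=B$. In that case $\varepsilon=1$ and $\fc=A$, which gives (a). Otherwise each $\fc^i\fa$ is a proper ideal of height at least two, and $\depth\fc^i\fa=\depth B/\fc^i\fa+1\leq d-1$. This gives (b).
\end{proof}

Each of two natural hypotheses excludes the case $\varepsilon=0$.

\begin{Lemma}\label{eps}
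Assume $(*)$ and $\delta=1$. If $\depth M/IM>d-\ell$, or if $M=R$ and $I$ is integrally closed, then $\varepsilon=1$.
\end{Lemma}

\begin{proof}
Suppose that $\varepsilon=0$. Then $w\in M$, and its class $w^*\in M/IM$ has annihilator $\p$. So $\depth M/IM\leq\dim R/\p=d-\ell$.

Now let $M=R$. Since $\widetilde\fa w\subseteq\cR$, the ideal $\widetilde\fa$ kills $w^*$ in $T$. So $\dim Tw^*\leq d-2$. Write $T=Q/t^{-1}Q$ with $Q=R[It,t^{-1}]$. As $R$ is formally equidimensional, $T$ is equidimensional of dimension $d$, and the integral closure $\overline{t^{-1}Q}$ has no embedded primes \cite[5.4.8 and 5.4.1]{SH}. Thus $w$ lies in $t^{-1}Q$ locally at each minimal prime of this ideal, and therefore $w\in\overline{t^{-1}Q}\cap R=\overline I$. Since $w\notin I$, the ideal $I$ is not integrally closed.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{MAIN}
Let $M$ be a Cohen-Macaulay module of dimension $d\geq1$, let $I$ be an ideal with $\ell(I,M)=d$, and let $J$ be generated by $d$ general elements of $I$. Assume that $\lambda(IM/JM)<\infty$ and that $\gr_J(M)$ is Cohen-Macaulay. Both conditions hold if $I$ satisfies $G_d$ and $AN^-_{d-2}$ on $M$.

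Suppose that $I$ has almost minimal $j$-multiplicity on $M$. Put $c=\lambda(I^2M/JIM)$ and $r=r_J(I,M)$. Then $1\leq c\leq d$, the Sally module is killed by $\m$, and after a linear change of variables in $B=k[X_1,\ldots,X_d]$,
\[
S\ \cong\ \bigoplus_{i=0}^{r-2}\big((X_1,\ldots,X_c)B\big)(-i).
\]
Furthermore:
\begin{itemize}
\item[(a)] if $c=1$, then $\depth\gr_I(M)\geq d-1$;
\item[(b)] if $c\geq2$, then $\depth\gr_I(M)=d-c$;
\item[(c)] if $\depth M/IM>0$, then $c=1$.
\end{itemize}
\end{Theorem}

\begin{proof}
The sufficiency of $G_d$ and $AN^-_{d-2}$ is Proposition \ref{critAN}. By Proposition \ref{critJ} and Remark \ref{jmult}, condition $(*)$ holds and $\delta=1$. As $\ell=d$, we have $A=k$ and $\fc=k$.

If $\varepsilon=1$, then $\fa=B$ and $c=1$; here $B(-1)\cong X_1B$. If $\varepsilon=0$, then $\fa$ is generated by $c$ independent linear forms and has height at least two, so $2\leq c\leq d$ and $\depth B/\fa=d-c$. The assertions now follow from Theorems \ref{structure} and \ref{depth} and Lemma \ref{eps}.
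\end{proof}

For rings there is more to say.

\begin{Corollary}
In the setting of Theorem \ref{MAIN}, let $M=R$. Then either $c=1$ and $\depth\gr_I(R)\geq d-1$, or else $c\geq2$, $I^3=JI^2$, $\depth R/I=0$ and $\depth\gr_I(R)=d-c$. If $I$ is integrally closed, the first alternative holds.
\end{Corollary}

\begin{proof}
We saw that $c\geq2$ exactly when $\varepsilon=0$. Apply the last assertion of Theorem \ref{structure} and Lemma \ref{eps}.
\end{proof}

For arbitrary analytic spread, Theorems \ref{zero} and \ref{depth} apply under the hypotheses of either Proposition \ref{critJ} or Proposition \ref{critAN}. When $\varepsilon=1$, the result can be stated in terms of the powers of $I$.

\begin{Theorem}\label{anyspread}
Assume the hypotheses of Proposition \ref{critJ} or of Proposition \ref{critAN}, and let $\delta=1$. Suppose that $\depth M/IM>d-\ell$, or that $M=R$ and $I$ is integrally closed. Then
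\[
\min\{\depth\gr_I(M),\,d-1\}=\min\{\ell+\inf_{n\geq1}\depth M/I^nM,\ d-1\}.
\]
Moreover, $\depth\gr_I(M)\geq d-1$ if and only if $\depth M/I^2M\geq d-\ell-1$. In particular, $\depth\gr_I(M)\geq d-1$ whenever $\ell\geq d-1$.
\end{Theorem}

\begin{proof}
By Lemma \ref{eps}, $\fa=\fb B$ for an ideal $\fb\subseteq A$. By Theorem \ref{structure}, $S_n$ is a direct sum of copies of the ideals $\fc^i\fb$ with $0\leq i<\min\{n,s\}$, and each of these occurs. Consider the exact sequences
\[
0\longrightarrow S_n\longrightarrow M/F_{n+1}\longrightarrow M/I^{n+1}M\longrightarrow0\qquad(n\geq0).
\]
Their middle terms have depth at least $d-\ell$ by Lemma \ref{ambient}(a).

If $\fb=A$, then every $M/I^nM$ has depth at least $d-\ell-1$, and $\depth T\geq d-1$ by Theorem \ref{depth}(a).

If $\fb\neq A$, then $\hgt\fb\geq2$. The sequences give $\depth M/I^2M=\depth A/\fb\leq d-\ell-2$ and
\[
\inf_{n\geq1}\depth M/I^nM=\min_{0\leq i<s}\depth A/\fc^i\fb .
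\]
By Theorem \ref{depth}(b), $\depth T$ equals $\ell$ plus this number, and it is at most $d-2$.
\end{proof}

We close with examples. The first is a familiar ideal that is not Ratliff-Rush closed.

\begin{Example}\label{quartic}
Let $R=k[[x,y]]$ and $I=(x^4,x^3y,xy^3,y^4)$. Then $I^2=\m^8$, $\lambda(R/I)=11$ and $j(I,R)=16$. A general element $f\in I$ has order four. So $\overline R=R/(f)$ satisfies $\lambda(\overline R/I^2\overline R)=1+2+3+5\cdot4=26$, and $\lambda(I\overline R/I^2\overline R)=15$. Thus $I$ has almost minimal $j$-multiplicity. It satisfies $G_2$, $AN^-_0$ and (\ref{PXdepth}). However, the class of $x^2y^2$ in $R/I$ is a nonzero socle element of $\gr_I(R)$. Hence $\depth\gr_I(R)=0=d-2$, and $c=2$.
\end{Example}

The next family realizes every value of $c$, and it shows that (\ref{hyp}) is strictly weaker than the residual conditions. It is built on the $\m$-primary example in \cite[Section 5]{GNO}.

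\begin{Example}\label{family}
Let $d\geq2$ and $1\leq c\leq d$, and put $O=k[[x_1,\ldots,x_d]]$. Let $C=O[[z]]/\fk$ be Cohen-Macaulay of dimension $d$, where $z$ is a finite set of variables and $\fk\subseteq(z)$ is generated by polynomials that are homogeneous in $x$ and in $z$. Regard $O=C/(z)$ as a $C$-module. Define
\[
R=C\oplus\n,\qquad \n=Oy_1\oplus\cdots\oplus Oy_c\oplus Ow,\qquad y_i^2=x_iw,
\]
with all other products of $y_1,\ldots,y_c,w$ equal to zero. Then $R$ is a Cohen-Macaulay local ring of dimension $d$. Let $J=(x_1,\ldots,x_d)R$ and $I=J+(y_1,\ldots,y_c)$.

We have $I/J\cong k^c$. The ring $\gr_J(R)=\gr_{(x)}(C)\oplus\gr_{(x)}(O)^{c+1}$ is Cohen-Macaulay, because $\gr_{(x)}(C)$ has completion $C$. For $n\geq1$,
\[
I^{n+1}=J^nI+(x_1,\ldots,x_c)J^{n-1}w\qquad\text{and}\qquad J^nI\cap Ow=J^{n+1}w .
\]
Hence $S\cong(X_1,\ldots,X_c)k[X_1,\ldots,X_d]$ and $\delta=1$. Also $\ell(I,R)=d$, as $IO$ is a parameter ideal, and $\depth R/I=0$, as $\m w\subseteq I$.

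An ideal $J'$ generated by $d$ general elements of $I$ has generators $x_i+n_i$ with $n_i\in I\cap\n$. Since $z\n=w\n=0$, the substitution $x_i\mapsto x_i+n_i$, fixing $z$, $y$ and $w$, defines an automorphism of $R$. It preserves $I$ and carries $J$ to $J'$. So $I$ has almost minimal $j$-multiplicity, (\ref{hyp}) holds, and $\lambda(I^2/J'I)=c$. In particular $\depth\gr_I(R)=d-c$ if $c\geq2$. Here are four choices of $C$.

\smallskip
(1) For $C=O$ the ideal $I$ is $\m$-primary.

(2) For $C=O[[z]]/(zx_1)$ the ideal $I$ has height $d-1$ and is generically a complete intersection. So it satisfies $G_d$ and $AN^-_{d-2}$. Thus the conclusion of \cite[Theorem 4.8]{PX} can fail to any extent when (\ref{PXdepth}) is omitted.

(3) For $C=O[[z]]/(zx_1^2)$ the ideal $I$ needs $d$ generators at its minimal prime, which has height $d-1$. So $G_d$ fails.

(4) Let $d=2$ and $C=O[[z_1,z_2]]/(x_1z_2-x_2z_1,\ x_1^2z_1,\ x_1z_1^2)$. This ring is Cohen-Macaulay, being defined by the maximal minors of
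\[
\begin{pmatrix}x_1&z_1&0\\ x_2&z_2&x_1z_1\end{pmatrix}.
\]
At a nonmaximal prime containing $I$ some $z_i$ is a unit, so $I$ is principal there. It is zero at its minimal prime. Hence $G_2$ holds, and $0:I=0:I^\infty$ is a geometric $0$-residual intersection. The ring $C$ defines a curve of type $(2,3)$ on a smooth quadric. Removing the line $x_1=x_2=0$ leaves a curve of type $(1,3)$, which is not arithmetically Cohen-Macaulay. Its completed coordinate ring is a direct summand of the $C$-module $R/(0:I)$. So $AN^-_0$ fails.
\end{Example}

The last example shows that the condition on $M/I^2M$ in Theorem \ref{anyspread} is a real restriction when $\ell\leq d-2$.

\begin{Example}
Let $1\leq\ell\leq d-2$, let $A=k[[u_1,\ldots,u_{d-\ell}]]$, and let $\fb=(f_1,\ldots,f_c)$ be any proper ideal of $A$ of height at least two. Put $O=A[[x_1,\ldots,x_\ell]]$ and
\[
R=O\oplus Oy_1\oplus\cdots\oplus Oy_c\oplus Ow,\qquad y_i^2=f_iw,
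\]
with all other products of $y_1,\ldots,y_c,w$ equal to zero. Take $J=(x_1,\ldots,x_\ell)$ and $I=J+(y_1,\ldots,y_c,w)$. Then $I$ is prime with $R/I=A$, and Proposition \ref{critJ} applies. From $I^{n+1}=J^nI+\fb J^{n-1}w$ and $J^nI\cap Ow=J^nw$ we obtain $S\cong(\fb B)(-1)$. So $\delta=1$, and Theorem \ref{depth} gives $\depth\gr_I(R)=\ell+\depth A/\fb$. As $\fb$ varies, this takes every value from $\ell$ to $d-2$.
\end{Example}

\begin{thebibliography}{CPV}

\bibitem[AM]{AM} R. Achilles and M. Manaresi, {\it Multiplicity for ideals of maximal analytic spread and intersection theory}, J. Math. Kyoto Univ. {\bf 33} (1993), 1029--1046.

\bibitem[An]{An} Y. Andr\'e, {\it La conjecture du facteur direct}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 127} (2018), 71--93.

\bibitem[BH]{BH} W. Bruns and J. Herzog, {\it Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

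\bibitem[CPV]{CPV} A. Corso, C. Polini and M. Vaz Pinto, {\it Sally modules and associated graded rings}, Comm. Algebra {\bf 26} (1998), 2689--2708.

\bibitem[E]{E} J. Elias, {\it On the depth of the tangent cone and the growth of the Hilbert function}, Trans. Amer. Math. Soc. {\bf 351} (1999), 4027--4042.

\bibitem[GNO]{GNO} S. Goto, K. Nishida and K. Ozeki, {\it The structure of Sally modules of rank one}, Math. Res. Lett. {\bf 15} (2008), 881--892.

\bibitem[Ho]{Ho} M. Hochster, {\it Contracted ideals from integral extensions of regular rings}, Nagoya Math. J. {\bf 51} (1973), 25--43.

\bibitem[H]{H} S. Huckaba, {\it On associated graded rings having almost maximal depth}, Comm. Algebra {\bf 26} (1998), 967--976.

\bibitem[JU]{JU} M. Johnson and B. Ulrich, {\it Artin-Nagata properties and Cohen-Macaulay associated graded rings}, Compositio Math. {\bf 103} (1996), 7--29.

\bibitem[K]{K} S. Kumashiro, {\it Rossi's conjecture and the ubiquity of Sally modules}, preprint, arXiv:2612.34256.

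\bibitem[MX]{MX} P. Mantero and Y. Xie, {\it Generalized stretched ideals and Sally's conjecture}, J. Pure Appl. Algebra {\bf 220} (2016), 1157--1177.

\bibitem[Ma]{Ma} H. Matsumura, {\it Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Mo]{Mo} J. Monta\~no, {\it Artin-Nagata properties, minimal multiplicities, and depth of fiber cones}, J. Algebra {\bf 425} (2015), 423--449.

\bibitem[N]{N} M. Nagata, {\it Local rings}, Interscience, 1962.

\bibitem[PX]{PX} C. Polini and Y. Xie, {\it $j$-multiplicity and depth of associated graded modules}, J. Algebra {\bf 379} (2013), 31--49. Statements and numbering are quoted from the version of January 2011, arXiv:1101.2281.

\bibitem[R]{R} M. E. Rossi, {\it Primary ideals with good associated graded ring}, J. Pure Appl. Algebra {\bf 145} (2000), 75--90.

\bibitem[RV1]{RV1} M. E. Rossi and G. Valla, {\it A conjecture of J. Sally}, Comm. Algebra {\bf 24} (1996), 4249--4261.

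\bibitem[RV2]{RV2} M. E. Rossi and G. Valla, {\it Hilbert functions of filtered modules}, Lecture Notes of the Unione Matematica Italiana {\bf 9}, Springer, 2010.

\bibitem[S1]{S1} J. D. Sally, {\it On the associated graded ring of a local Cohen-Macaulay ring}, J. Math. Kyoto Univ. {\bf 17} (1977), 19--21.

\bibitem[S2]{S2} J. D. Sally, {\it Cohen-Macaulay local rings of embedding dimension $e+d-2$}, J. Algebra {\bf 83} (1983), 393--408.

\bibitem[SH]{SH} I. Swanson and C. Huneke, {\it Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

\bibitem[U]{U} B. Ulrich, {\it Artin-Nagata properties and reductions of ideals}, Contemp. Math. {\bf 159} (1994), 373--400.

\bibitem[V]{V} W. V. Vasconcelos, {\it Hilbert functions, analytic spread, and Koszul homology}, Contemp. Math. {\bf 159} (1994), 401--422.

\bibitem[VP]{VP} M. Vaz Pinto, {\it Hilbert functions and Sally modules}, J. Algebra {\bf 192} (1997), 504--523.

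\bibitem[W]{W} H.-J. Wang, {\it On Cohen-Macaulay local rings with embedding dimension $e+d-2$}, J. Algebra {\bf 190} (1997), 226--240.

\end{thebibliography}

\end{document}
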